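# The price of an unknown covariance for interactive mean estimation under information constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider estimating the mean of a $d$-dimensional Gaussian to Mahalanobis error $\varepsilon$ when each user holds one sample and must compress or privatize it. If the covariance is known, $\Theta(d^2/(\rho^2\varepsilon^2))$ users are needed under $\rho$-local differential privacy. We show that if it is unknown, with condition number at most $\kappa$, then every sequentially interactive protocol needs
$$\Omega\Big(\frac1{\rho^2}\Big(\frac{d^2}{\varepsilon^2}+\min\Big\{\frac{\kappa d^2}{\varepsilon^2},\,d^3\Big\}\Big)\Big)$$
users. This is optimal up to a logarithmic factor on the $d^3$ term. We prove corresponding bounds for $\ell$-bit messages and for least squares. The main tool is an information contraction bound that measures how much a protocol can gain by adapting to a nuisance parameter that it has partly learned.

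## 1 Introduction

We study high-dimensional estimation under *local information constraints*. Each of $n$ users holds one sample, and a referee sees only a short or locally private message about it. The basic problem is Gaussian mean estimation, which is well understood for identity covariance: the constraint multiplies the sample complexity by about $d/\ell$ for $\ell$-bit messages, and by $d/\rho^2$ under $\rho$-local differential privacy (LDP). This remains true for interactive protocols [1, 3, 11].

In applications the covariance $\Sigma$ is rarely known. The natural loss is then the Mahalanobis distance $\|\hat\mu-\mu\|_{\Sigma^{-1}}$, which controls the total variation distance between $\mathcal N(\hat\mu,\Sigma)$ and $\mathcal N(\mu,\Sigma)$. Without constraints, the empirical mean attains error $\varepsilon$ from $O(d/\varepsilon^2)$ samples whatever $\Sigma$ is. Under central approximate privacy, too, one can avoid estimating $\Sigma$ [5, 6, 15].

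Under local constraints there are two evident strategies. One ignores $\Sigma$ and pays a factor equal to its condition number. The other first learns $\Sigma$, using about $d^3$ users. An interactive protocol has many more options: it can search for directions of low variance, refine only those it needs, and use them to cancel noise in later messages. We show that none of these options gives a substantial improvement.

### 1.1 Our results

Let the condition number of $\Sigma$ be at most $\kappa$. Under $\rho$-LDP with $\rho\le1$, Theorem 2 shows that the sample complexity is
$$
\frac1{\rho^2}\Big(\frac{d^2}{\varepsilon^2}+\min\Big\{\frac{\kappa d^2}{\varepsilon^2},\,d^3\Big\}\Big).
$$
This is exact up to constants when $\kappa\le d\varepsilon^2$, and up to a factor $O(\log\kappa)$ otherwise (for $\log\log\kappa\le d$). The same formula, with $\rho=1$, holds for one-bit messages. For $\ell$-bit messages the sample complexity is $\Theta(\kappa d^2/(\ell\varepsilon^2))$ whenever $\kappa\le\min\{d/\ell^2,d\varepsilon^2/\ell\}$.

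Thus, at constant accuracy and $\kappa=d$, estimating the $d$ coordinates of the mean takes $d^3$ users. This is $d$ times the cost with known covariance, and $d^2$ times the unconstrained cost. To our knowledge, no lower bound growing faster than $d^2$ was known for this problem. Theorem 3 gives the same cubic barrier for least squares in the Gaussian discriminant model.

In our hard instances, the data lie close to an unknown affine subspace. A message can be unusually informative about the mean only if the gradient of its probability is almost normal to that subspace. We show that this gradient can be computed from a random half of the subspace. A large gradient therefore exhibits a known normal direction to the other half. Each such direction costs about $d^2$ messages, and there are $\Omega(d)$ of them. Theorem 1 makes this accounting precise.

We do not determine the optimal dependence on $\ell$ outside the range above, and we do not treat protocols in which a user speaks more than once.

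### 1.2 Previous and related work

Our starting point is the framework of Acharya, Canonne, Sun, and Tyagi [1]. It gives interactive lower bounds under general information constraints, including for sparse and dense Gaussian means with identity covariance. Other approaches use distributed data processing inequalities [7, 11] or Fisher information and the van Trees inequality [3, 4]. Section 4 explains why bounds of this kind do not detect the cost of an unknown covariance.

An unknown variance has been studied in one dimension, under both privacy [12] and communication [8] constraints. For regression, Chen, Li, Rakhlin, and Simchi-Levi [9] study how the covariate distribution governs the rate under LDP. Sharan, Sidford, and Valiant [17] conjectured a polynomial cost of ill-conditioning in the different setting of bounded memory.

We borrow several ideas. We track Fisher information as in [3, 4]. Averaging over a random subspace is inspired by the sampling theorem of Klartag and Regev [14]. Our log-determinant potential is a relative of the elliptical potential used for linear bandits [2]. The $d^3$ upper bound adapts the recursive preconditioning of Kamath, Li, Singhal, and Ullman [13]. The contribution of this paper is the lower bound.

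### 1.3 Notation

We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_{\rm op}$ for the operator norm, and $\|v\|_M^2=v^\top Mv$. The symbols $\lesssim,\gtrsim,\asymp$ hide absolute constants. For a function $f$ of a standard Gaussian vector, $f^{=j}$ is its Hermite component of degree $j$. We use three standard facts.

- For $u\in[0,1]$, $\sum_ju^j\|f^{=j}\|_2^2\le\|f\|_{1+u}^2$ (hypercontractivity [16]).
- If $z,z'$ are standard Gaussian vectors with correlation $\omega$, then $\mathbb E\langle f^{=j}(z),f^{=j'}(z')\rangle=\mathbf 1\{j=j'\}\,\omega^j\|f^{=j}\|_2^2$ [16].
- For a standard Gaussian $k\times m$ matrix with $k\le m$, each of the bounds $s_{\max}\le\sqrt m+\sqrt k+u$ and $s_{\min}\ge\sqrt m-\sqrt k-u$ fails with probability at most $e^{-u^2/2}$ [10].

### 1.4 Organization

Section 2 defines the model. Section 3 proves the contraction bound, and Section 4 compares it with earlier methods. Section 5 converts it into a bound on estimation error, and Section 6 gives the applications. The channel inequalities and the protocols are in the appendices.

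## 2 The setup

**Definition 1 (Sequentially interactive protocols).** Users $1,\dots,n$ hold i.i.d. samples $X_1,\dots,X_n\in\mathbb R^d$, and $\Xi$ is public randomness independent of the samples. In round $t$, a channel $W_t\in\mathcal W$ is selected as a function of $(\Xi,Y_1,\dots,Y_{t-1})$, and user $t$ sends $Y_t\sim W_t(\cdot\mid X_t)$. The referee outputs a function of $(\Xi,Y_1,\dots,Y_n)$.

Private coins used to select channels may be included in $\Xi$, since this only helps the referee. We consider two families $\mathcal W$, and describe both through parameters $\eta,\ell$ and a function $L$.

**Communication constraints.** The output alphabet is $\{0,1\}^\ell$. We set $\eta=1$ and $L(u)=1+\ln(1/u)$.

**Local differential privacy constraints.** For some $\rho\in(0,1]$, we have $W(S\mid x)\le e^\rho W(S\mid x')$ for all $S,x,x'$. We set $\eta=\rho^2$, $\ell=1$, and $L\equiv1$.

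We write $W(y\mid x)$ for the density with respect to a measure $dy$. This is counting measure in the first case and $W(\cdot\mid0)$ in the second, so the density is bounded. Throughout, $d$ exceeds a sufficiently large absolute constant and $\ell\le\sqrt d$.

**Definition 2 (Sample complexity).** Let
$$\mathcal G_{d,\kappa}=\{\mathcal N(\mu,\Sigma):\ \|\mu\|\le1,\ \kappa^{-1}I\preceq\Sigma\preceq I\}.$$
Then $n^*(\mathcal W,d,\kappa,\varepsilon)$ is the least $n$ for which some protocol using $\mathcal W$ achieves $\|\hat\mu-\mu\|_{\Sigma^{-1}}\le\varepsilon$ with probability at least $2/3$ on every member of $\mathcal G_{d,\kappa}$.

The constraints enter the lower bound through the following lemma, proved in Appendix A.

**Lemma 1.** *Let $W\in\mathcal W$ and let $X$ be any random input. Put $f_y=W(y\mid X)$, $F_y=\mathbb Ef_y$, and $L_y=L(F_y)$.*

*(a) For $1\le j\le4$, $\int F_yL_y^j\,dy\lesssim\ell^j$.*

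*(b) If $X$ is a function of a standard Gaussian vector, then for $u\in[0,1]$,*
$$\sum_{j\ge1}u^j\|f_y^{=j}\|_2^2\lesssim\eta F_y^2e^{2uL_y}.$$

*(c) Let $q\in\{1,2\}$. If $\varphi$ is centered and $\Pr[|\varphi|>u]\le2\exp(-cu^{2/q})$ for an absolute constant $c>0$, then $|\mathbb Ef_y\varphi|\lesssim\sqrt\eta\,F_yL_y^{q/2}$.*

## 3 Main result: The information contraction bound

Let $k=\lfloor d/10\rfloor$, $r=d-k$, and $m=\lfloor r/2\rfloor$. For a matrix $U$ with $d$ rows, $U^\downarrow$ denotes its last $k$ rows. Fix a noise level with $\ell^2/d\le\sigma^2\le1$.

**The hard family.** Let $\Theta=[\theta\mid B]\in\mathbb R^{k\times(r+1)}$ have i.i.d. $\mathcal N(0,1/r)$ entries. Given $\Theta$, each sample is distributed as
$$
X=(z,\ \theta+Bz)+\sigma h,\qquad z\sim\mathcal N(0,I_r),\quad h\sim\mathcal N(0,I_d).\tag{1}
$$
Thus
$$\mu=(0,\theta),\qquad \Sigma=AA^\top+\sigma^2I,\qquad A=\begin{pmatrix}I_r\\ B\end{pmatrix}.$$
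With probability $1-e^{-\Omega(d)}$ we have $\|\Theta\|_{\rm op}\le2$. In that case the law of $X/\sqrt6$ belongs to $\mathcal G_{d,\kappa}$ for every $\kappa\ge6/\sigma^2$. We also have $\mathbb E\|A\|_{\rm op}^2\lesssim1$.

**Side information.** Independently of everything else, draw $w\sim\mathcal N(0,I_r/m)$ and a standard Gaussian matrix $Q\in\mathbb R^{r\times m}$. Set
$$
R=\begin{pmatrix}1&0\\ w&Q\end{pmatrix},\qquad \Theta R=[\,\theta+Bw\mid BQ\,].
$$
Let $\mathcal F_t$ be generated by $\Xi,R,\Theta R,Y_1,\dots,Y_t$. The side information is used only in the analysis. In particular, $R$ is independent of $(\Theta,\Xi,Y_1,\dots,Y_n)$.

Let the $r-m$ columns of $O$ be an orthonormal basis of $\operatorname{range}(R)^\perp$, and put $D=\Theta O$. Given $\mathcal F_0$, the entries of $D$ are i.i.d. $\mathcal N(0,1/r)$, and $\Theta-DO^\top$ is known.

Let $w_\perp$ be the component of $w$ orthogonal to $\operatorname{range}(Q)$, and define
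$$\tilde w=w_\perp/\|w_\perp\|^2,\qquad p=(1,-\tilde w).$$
Then $p\perp\operatorname{range}(R)$. Moving $\Theta$ to $\Theta+\delta p^\top$, for $\delta\in\mathbb R^k$, therefore shifts $\theta$ by $\delta$ and preserves the side information. The law of $\tilde w$ is rotation invariant, and $\mathbb E\|\tilde w\|^2=m/(r-m-2)\le2$.

**Scores.** For a channel $W$, let $F_y(\Theta)=\mathbb E[W(y\mid X)\mid\Theta]$. After discarding messages that have probability zero, $F_y$ is positive and smooth, with bounded derivatives. Let $\xi_t=\nabla_\Theta\ln F_{Y_t}(\Theta)$, computed for the channel $W_t$.

The posterior density of $D$ given $\mathcal F_t$ is a Gaussian density times a product of such functions. Its score, and its score in the direction $p$, are
$$
S_t=-rD+\sum_{i\le t}\xi_iO,\qquad s_t=S_tO^\top p .
$$
The density and its gradient have Gaussian decay, which justifies the integrations by parts below. Define the $k\times k$ posterior Fisher matrices
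$$
\Phi_t=\mathbb E[S_tS_t^\top\mid\mathcal F_t],\qquad\Psi_t=\mathbb E[s_ts_t^\top\mid\mathcal F_t].
$$

**Theorem 1 (Information contraction bound).** *There is an absolute constant $C_1$ with the following property. Consider any sequentially interactive protocol on the family (1), and let $\gamma=r+C_1n\eta\ell/k$. If $n\le kr^2/(C_1\eta\ell^2)$, or if $\sigma=1$, then*
$$
\mathbb E\ln\det\Big(I+\frac{\Psi_n}{100\gamma}\Big)\le0.06\,k .
$$

The point is that $\gamma$ does not depend on $\sigma$. A protocol that knew $B$ could gain a factor $\sigma^{-2}$ in every direction.

We state three lemmas, derive the theorem from them, and then prove the lemmas. Fix $\Theta$, $W$, and $y$, and view $f=W(y\mid X)$ as a function of $(z,h)$. Suppressing $y$, put
$$
F=\mathbb Ef,\qquad v=\sigma^{-1}\mathbb E[fh],\qquad G=\sigma^{-1}\mathbb E[fhz^\top].
$$
Differentiating the Gaussian density of $X$ given $z$ shows that $\nabla_\Theta F=[v\mid G]^\downarrow$.

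The first lemma says that these gradients can be large only in directions nearly orthogonal to $\operatorname{range}(A)$.

**Lemma 2.** *For every $\Theta$ and $W\in\mathcal W$,*
$$
\int\frac{\sigma^2\|v\|^2+\|A^\top v\|^2}{F}\,dy\lesssim\eta\ell,\qquad
\int\frac{\sigma^2\|G\|^2+\|A^\top G\|^2}{F}\,dy\lesssim\eta\ell^2 .
$$

The second lemma says that $v$ and a random sketch of $G$ are nearly determined by the side information. With $b=\sqrt{1-1/m}$, define
$$U_1=\frac{v}{\sqrt F},\qquad U_2=\frac{b\,GQ}{\sqrt{mF}}.$$

**Lemma 3.** *For $q=1,2$ there is a function $\hat U_q$ of $(W,y,R,\Theta R)$ such that, for every $\Theta$ and $W\in\mathcal W$,*
$$
\mathbb E_R\int\|U_q-\hat U_q\|^2\,dy\lesssim\frac{\eta\ell^{q+2}}{\sigma^2d}\le\eta\ell^q .
$$

The third lemma says that a known vector nearly orthogonal to $\operatorname{range}(A)$ must lie where $\Phi_t$ is already large.

**Lemma 4.** *Let $N\succeq0$ be an $\mathcal F_t$-measurable matrix with $N\Phi_tN\preceq100r^2N$. For every $\mathcal F_t$-measurable matrix $\hat U$ with $d$ rows,*
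$$
\|N^{1/2}\hat U^\downarrow\|^2\le900\,\mathbb E\big[\|A^\top\hat U\|^2\mid\mathcal F_t\big].
$$

**Proof of Theorem 1.** Let
$$
M_t=I+\frac{\Phi_t}{100r^2}+\frac{\Psi_t}{100\gamma},\qquad N_t=M_t^{-1}.
$$
Then $N_t\preceq I$, and $N_t$ satisfies the hypothesis of Lemma 4. Fix $t<n$, write $N=N_t$, and take $W=W_{t+1}$, which is $\mathcal F_t$-measurable.

*Step 1: weighted gradients.* Apply Lemma 4 to $\hat U_q$ for each $y$, and use the triangle inequality twice. This gives
$$
\mathbb E\int\|N^{1/2}U_q^\downarrow\|^2dy\lesssim\mathbb E\int\Big(\|A^\top U_q\|^2+(1+\|A\|_{\rm op}^2)\|U_q-\hat U_q\|^2\Big)dy .
$$
Since $R$ is independent of $(\Theta,W)$, we may average over $R$ first. Note that $\mathbb E_R\|A^\top U_2\|^2\le\|A^\top G\|^2/F$. Lemmas 2 and 3 then yield
$$
\mathbb E\int\|N^{1/2}U_q^\downarrow\|^2dy\lesssim\eta\ell^q,\qquad q=1,2.\tag{2}
$$

*Step 2: removing the sketch.* Fix $(\Theta,W,y)$ and write $G^\downarrow=(G^\downarrow G^{\downarrow\top})^{1/2}E$, where $E$ has $k$ orthonormal rows. Then $EQ$ is a standard Gaussian $k\times m$ matrix, and $m\ge4k$. Except with probability $e^{-m/32}$, its smallest singular value is at least $\sqrt m/4$. In that case
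$$G^\downarrow G^{\downarrow\top}/F\preceq32\,U_2^\downarrow U_2^{\downarrow\top}.$$
This is a matrix inequality, so it may be tested against $N$ even though $N$ depends on $Q$. On the exceptional event we use $N\preceq I$. By (2) and Lemma 2,
$$
\mathbb E\int\frac{\|N^{1/2}G^\downarrow\|^2}{F}\,dy\lesssim\eta\ell^2+e^{-m/32}\frac{\eta\ell^2}{\sigma^2}\lesssim\eta\ell^2.\tag{3}
$$
Also, $\tilde w$ is rotation invariant and independent of $(\Theta,W)$, so
$$
\mathbb E\int\frac{\|G\tilde w\|^2}{F}\,dy\le\frac2r\,\mathbb E\int\frac{\|G\|^2}{F}\,dy\lesssim\frac{\eta\ell^2}{\sigma^2r}\lesssim\eta.\tag{4}
$$

Given $\mathcal F_t$ and $\Theta$, the next message has density $F_y$. When it equals $y$, we have $\xi_{t+1}=[v\mid G]^\downarrow/F$ and $\xi_{t+1}p=(v-G\tilde w)^\downarrow/F$. Hence (2)–(4) give, for a suitable $C_1$,
$$
\mathbb E\|N_t^{1/2}\xi_{t+1}O\|^2\le C_1\eta\ell^2,\qquad
\mathbb E\|N_t^{1/2}\xi_{t+1}p\|^2\le C_1\eta\ell.\tag{5}
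$$

*Step 3: the potential.* We have $\mathbb E[\xi_{t+1}\mid\mathcal F_t,\Theta]=0$, so the cross terms vanish and
$$
\mathbb E[M_{t+1}\mid\mathcal F_t]-M_t=\frac1{100}\,\mathbb E\Big[\frac{\xi_{t+1}OO^\top\xi_{t+1}^\top}{r^2}+\frac{\xi_{t+1}pp^\top\xi_{t+1}^\top}{\gamma}\ \Big|\ \mathcal F_t\Big].
$$
Concavity gives $\ln\det M_{t+1}\le\ln\det M_t+\operatorname{tr}N_t(M_{t+1}-M_t)$. Therefore, by (5),
$$
\mathbb E\ln\det M_{t+1}\le\mathbb E\ln\det M_t+\frac{C_1\eta}{100}\Big(\frac{\ell^2}{r^2}+\frac\ell\gamma\Big).
$$
Initially $\Phi_0=r(r-m)I$ and $\Psi_0=r\|p\|^2I$, where $\mathbb E\|p\|^2\le3$. Thus $\mathbb E\ln\det M_0\le\mathbb E\operatorname{tr}(M_0-I)\le0.04k$. If $n\le kr^2/(C_1\eta\ell^2)$, the $n$ increments sum to at most $0.02k$. Since $I+\Psi_n/(100\gamma)\preceq M_n$, this proves the first case.

If $\sigma=1$, then Lemma 2 and (4) give $\mathbb E\|\xi_tp\|^2\le C_1\eta\ell$ without any weight, after enlarging $C_1$. Hence $\mathbb E\operatorname{tr}\Psi_n\le3rk+C_1n\eta\ell\le3k\gamma$. The claim follows from $\ln\det(I+H)\le\operatorname{tr}H$. ∎

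For the next two proofs, let $a_{j,i}$ be the squared norm of the Hermite component of $f$ that has degree $j$ in $z$ and degree $i$ in $h$. Write $L=L(F)$. Lemma 1(b) with $u=1/L$ gives
$$
a_{j,i}\lesssim\eta F^2L^{i+j}\qquad\text{for }(j,i)\ne(0,0).\tag{6}
$$

**Proof of Lemma 2.** The vector $z'=z-A^\top h/\sigma$ is uncorrelated with $X$, hence independent of it. So $\mathbb E[fz']=0$. Moreover, $z$ is the sum of an affine function of $X$ and a linear function of $z'$. So $\mathbb E[fz'z^\top]=F\,\mathbb E[z'z^\top]=FI$. These two identities read
$$
A^\top v=\mathbb E[fz],\qquad A^\top G=\mathbb E[f(zz^\top-I)].
$$
Consequently,
$$\sigma^2\|v\|^2=a_{0,1},\quad\|A^\top v\|^2=a_{1,0},\quad\sigma^2\|G\|^2=a_{1,1},\quad\|A^\top G\|^2=2a_{2,0}.$$
Apply (6) and Lemma 1(a). ∎

**Proof of Lemma 3.** *The estimator.* Let $\zeta$ be uniform on the unit sphere of $\mathbb R^m$, and put $z_\zeta=w+bQ\zeta$. For each fixed $\zeta$, this is a standard Gaussian vector as a function of $R$. The point
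$$
(z_\zeta,\ \theta+Bz_\zeta)=(z_\zeta,\ (\theta+Bw)+b(BQ)\zeta)
$$
is determined by $\zeta$ and the side information. We may therefore define
$$
\hat F=\mathbb E_{\zeta,h}f(z_\zeta,h),\quad
\hat V_1=\frac1\sigma\mathbb E_{\zeta,h}[f(z_\zeta,h)h],\quad
\hat V_2=\frac{\sqrt m}\sigma\mathbb E_{\zeta,h}[f(z_\zeta,h)h\zeta^\top],
$$
and $\hat U_q=\hat V_q/\sqrt{\hat F}$. Write $V_1=v$ and $V_2=bGQ/\sqrt m$, so that $U_q=V_q/\sqrt F$.

We will show that, for every $y$,
$$
\mathbb E_R\|U_q-\hat U_q\|^2\lesssim\frac{\eta FL^{q+2}}{\sigma^2m}.\tag{7}
$$
The lemma then follows from Lemma 1(a).

*A deterministic bound.* For a unit vector or unit-norm matrix $H$, the variables $\langle H,h\rangle$ and $\sqrt m\,h^\top H\zeta$ satisfy the hypothesis of Lemma 1(c), with $q=1$ and $q=2$ respectively. For the second variable and $|\lambda|<1$, this follows from
$$\mathbb Ee^{\lambda\sqrt m\,h^\top H\zeta}=\mathbb Ee^{\lambda^2m\|H\zeta\|^2/2}\le(1-\lambda^2)^{-1/2}.$$
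Here we used convexity and the fact that the even moments of $\sqrt m\,\zeta_1$ are at most those of a standard Gaussian. Hence, for every $R$,
$$
\|\hat V_q\|\lesssim\sigma^{-1}\sqrt\eta\,\hat F\,L(\hat F)^{q/2}.\tag{8}
$$

*The case $L>\sqrt m$.* The function $u\mapsto uL(u)^q$ is concave on $(0,1]$, and $\mathbb E_R\hat F=F$. By (8) and (6), both $\mathbb E_R\|\hat U_q\|^2$ and $\mathbb E_R\|U_q\|^2$ are $O(\sigma^{-2}\eta FL^q)$. This implies (7).

*The case $L\le\sqrt m$.* Let $\zeta'$ be an independent copy of $\zeta$, and put $\tau=\langle\zeta,\zeta'\rangle$. Given $\zeta,\zeta'$, the vectors $z_\zeta$ and $z_{\zeta'}$ have correlation $\omega=1/m+b^2\tau$.

Expand $\mathbb E_hf(z,h)$ and $\mathbb E_h[f(z,h)h]$ in Hermite components in $z$. The degree-zero components contribute exactly $F$ to $\hat F$, exactly $V_1$ to $\hat V_1$, and nothing to $\hat V_2$. The degree-one component of the second function is $\sigma Gz$, and it contributes exactly $V_2$ to $\hat V_2$. Therefore
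$$
\begin{aligned}
\mathbb E_R(\hat F-F)^2&=\sum_{j\ge1}\mathbb E[\omega^j]\,a_{j,0},\\
\sigma^2\,\mathbb E_R\|\hat V_1-V_1\|^2&=\sum_{j\ge1}\mathbb E[\omega^j]\,a_{j,1},\\
\sigma^2\,\mathbb E_R\|\hat V_2-V_2\|^2&=m\sum_{j\ge2}\mathbb E[\tau\omega^j]\,a_{j,1}.
\end{aligned}
$$
We bound the first term of each sum using (6), together with $\mathbb E\omega=1/m$ and $\mathbb E[\tau\omega^2]=2b^2/m^2$.

For the remaining terms, put $u=\max\{|\omega|,1/L\}$. For $j\ge J$ we have $|\omega|^j\le|\omega|^JL^{J+i}u^{i+j}$, so Lemma 1(b) gives
$$
\sum_{j\ge J}|\omega|^ja_{j,i}\lesssim\eta F^2L^{J+i}\,|\omega|^Je^{2|\omega|L}.
$$
The variable $\sqrt m\,\tau$ is subgaussian and $L\le\sqrt m$. Hence
$$\mathbb E[\omega^2e^{2|\omega|L}]\lesssim m^{-1},\qquad \mathbb E[|\tau||\omega|^3e^{2|\omega|L}]\lesssim m^{-2}.$$
Taking $J=2$ in the first two sums and $J=3$ in the third, we obtain
$$
\mathbb E_R(\hat F-F)^2\lesssim\frac{\eta F^2L^2}m,\qquad
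\mathbb E_R\|\hat V_q-V_q\|^2\lesssim\frac{\eta F^2L^{q+2}}{\sigma^2m}.\tag{9}
$$

It remains to account for the normalization. By (8),
$$
\sqrt F\,\|U_q-\hat U_q\|\lesssim\|V_q-\hat V_q\|+\frac{\sqrt\eta}\sigma\cdot\frac{L(\hat F)^{q/2}\sqrt{\hat F}}{\sqrt{\hat F}+\sqrt F}\cdot|\hat F-F| .
$$
The middle fraction is at most $2L^{q/2}$. This is immediate if $\hat F\ge F$. Otherwise it follows from $L(\hat F)\le L\,(1+\ln(F/\hat F))$ and $1+\ln x\le2\sqrt x$. Now (9) and $\eta\le1$ give (7). ∎

**Proof of Lemma 4.** Condition on $\mathcal F_t$. Let $O'$ consist of the last $r$ rows of $O$. Then $B-DO'^\top$ is known, $\|O'\|_{\rm op}\le1$, and $\|O'\|^2\ge r-m-1\ge r/3$.

Put $T=\|N^{1/2}\hat U^\downarrow\|^2$, and consider the vector field
$$Z(D)=N\hat U^\downarrow\,\hat U^\top A\,O'.$$
It is affine in $D$, with linear part $N\hat U^\downarrow\hat U^{\downarrow\top}D\,O'^\top O'$. Its divergence is therefore $T\|O'\|^2$. Integration by parts and Cauchy–Schwarz give
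$$
\frac r3\,T\le-\mathbb E\langle S_t,Z\rangle
=-\mathbb E\big\langle\hat U^{\downarrow\top}NS_t,\ \hat U^\top AO'\big\rangle
\le\sqrt{100r^2T}\,\sqrt{\mathbb E\|A^\top\hat U\|^2}.
$$
Rearranging proves the lemma. ∎

## 4 Relation to other lower bound methods

The contraction bound of [1] and the Fisher information bounds of [3, 4] control the best channel at each fixed value of the parameter. In effect, the channel is allowed to depend on that value. On the family (1), such a channel can whiten the sample and obtain Fisher information of order $\eta\ell/\sigma^2$ about $\theta$. The resulting lower bound is the one for known covariance.

This much information is also available to a real protocol, in any low-variance direction that it has learned. So one cannot improve the bound for each message separately. Inequality (5) instead discounts the learned directions through the weight $N_t$, and the potential limits how many such directions there can be.

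## 5 A van Trees-type bound

We now pass from Fisher information to estimation error. Some care is needed because the referee need not estimate $\theta$ itself: any point close to $\mu$ along the hidden subspace would do.

**Lemma 5.** *Let $\varepsilon\le10^{-4}$. Suppose that a protocol achieves $\|\hat\mu-\mu\|_{\Sigma^{-1}}\le\varepsilon$ with probability at least $1/2$ on the family (1), where the probability includes the choice of $\Theta$. Then*
$$
n\gtrsim\min\Big\{\frac{d^2}{\eta\ell\sigma^2\varepsilon^2},\ \frac{d^3}{\eta\ell^2}\Big\}.
$$
*If $\sigma=1$, the second term may be omitted from the minimum.*

**Proof.** We may assume that the hypothesis of Theorem 1 holds. Write $\hat\mu=(\hat\mu_1,\hat\mu_2)\in\mathbb R^r\times\mathbb R^k$, and let
$$e=\hat\mu_2-\theta-B\hat\mu_1.$$
Suppose that the protocol succeeds and $\|\Theta\|_{\rm op}\le2$. The vector $u=(-B^\top e,e)$ satisfies $A^\top u=0$, so $\|u\|_\Sigma^2\le5\sigma^2\|e\|^2$. Also $\langle u,\hat\mu-\mu\rangle=\|e\|^2$. It follows that
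$$\|e\|\le\delta_0:=\sqrt5\,\sigma\varepsilon.$$
In addition, $\|\hat\mu_1\|\le\sqrt6\,\varepsilon\le1$.

Moving $\Theta$ to $\Theta+\delta p^\top$ changes $e$ by $-\alpha\delta$, where $\alpha=1-\langle\tilde w,\hat\mu_1\rangle$ is $\mathcal F_n$-measurable. Since $\tilde w$ is independent of $\hat\mu_1$, Chebyshev's inequality gives
$$\Pr[\|\hat\mu_1\|\le1,\ \alpha<1/2]\le8/r.$$

Let $N=(I+\Psi_n/(100\gamma))^{-1}$. By Theorem 1 and Markov's inequality, $\ln\det N^{-1}\le0.6k$ with probability at least $0.9$. In that case the AM–GM inequality gives $\operatorname{tr}N\ge k/2$.

Condition on $\mathcal F_n$, and suppose that $\alpha\ge1/2$ and $\operatorname{tr}N\ge k/2$. Integrate the field $Ne/\sqrt{\|e\|^2+\delta_0^2}$ by parts along the $k$ directions $\delta p^\top$. As $N\preceq I$, this gives
$$
\alpha(\operatorname{tr}N-1)\,\mathbb E\frac1{\sqrt{\|e\|^2+\delta_0^2}}
\le\mathbb E\|Ns_n\|\le\sqrt{\operatorname{tr}(N\Psi_nN)}\le10\sqrt{\gamma k}.
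$$
Hence $\Pr[\|e\|\le\delta_0\mid\mathcal F_n]\le260\,\sigma\varepsilon\sqrt{\gamma/k}$. Collecting the exceptional events,
$$
\frac12\le0.1+\frac8r+e^{-\Omega(d)}+260\,\sigma\varepsilon\sqrt{\gamma/k}.
$$
For large $d$ this forces $\gamma\ge10^{-6}k/(\sigma^2\varepsilon^2)$, and the right-hand side is at least $2r$. Since $\gamma=r+C_1n\eta\ell/k$, we conclude that $n\gtrsim k^2/(\eta\ell\sigma^2\varepsilon^2)$. ∎

## 6 Applications

Write $\kappa_\ell=\min\{\kappa,d/\ell^2\}$.

### 6.1 Gaussian family

**Theorem 2.** *Let $\kappa\ge6$ and $\varepsilon\le10^{-4}$, and put $\Lambda=d^2(d+\log\log\kappa)\log\kappa$. Under $\rho$-LDP with $\rho\in(0,1]$,*
$$
\frac1{\rho^2}\Big(\frac{d^2}{\varepsilon^2}+\min\Big\{\frac{\kappa d^2}{\varepsilon^2},d^3\Big\}\Big)
\lesssim n^*\lesssim
\frac1{\rho^2}\Big(\frac{d^2}{\varepsilon^2}+\min\Big\{\frac{\kappa d^2}{\varepsilon^2},\Lambda\Big\}\Big).
$$
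*Under $\ell$-bit communication constraints with $\ell\le\sqrt d$,*
$$
\frac{d^2}{\ell\varepsilon^2}+\min\Big\{\frac{\kappa_\ell\,d^2}{\ell\varepsilon^2},\frac{d^3}{\ell^2}\Big\}
\lesssim n^*\lesssim
\frac{d^2}{\ell\varepsilon^2}+\min\Big\{\frac{\kappa d^2}{\ell\varepsilon^2},\Lambda\Big\}.
$$

**Proof.** Take $\sigma^2=\max\{6/\kappa,\ell^2/d\}$, and run a protocol for $\mathcal G_{d,\kappa}$ on $X/\sqrt6$. The loss is invariant under scaling, so the protocol succeeds on the family (1) with probability at least $\frac23(1-e^{-\Omega(d)})\ge\frac12$. Lemma 5 gives
$$n\gtrsim\min\Big\{\frac{\kappa_\ell d^2}{\eta\ell\varepsilon^2},\frac{d^3}{\eta\ell^2}\Big\}.$$
Taking $\sigma=1$ instead gives $n\gtrsim d^2/(\eta\ell\varepsilon^2)$. For $\ell=1$ we may replace $\kappa_\ell$ by $\kappa$ inside the minimum, since $\varepsilon\le1$. The upper bounds are proved in Appendix B. ∎

The protocol attaining $\kappa d^2/(\eta\ell\varepsilon^2)$ is noninteractive. Under LDP, it is therefore optimal among all sequentially interactive protocols whenever $\kappa\le d\varepsilon^2$.

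### 6.2 Least squares

Suppose that each user holds a pair $(\tilde X,J)$, where the label $J$ is uniform on $\{\pm1\}$ and $\tilde X\mid J\sim\mathcal N(J\nu,\Sigma)$. Assume that $\kappa^{-1}I\preceq\Sigma\preceq I$ and $\|\nu\|_{\Sigma^{-1}}\le1$. The goal is to find $\hat\beta$ with small excess risk for the loss $\mathbb E(J-\langle\beta,\tilde X\rangle)^2$. If $\Sigma$ is known, whitening and Appendix B.1 give any fixed excess risk with $O(d^2/(\eta\ell))$ users.

**Theorem 3.** *There are absolute constants $\alpha_0,K_0>0$ such that the following holds whenever $\kappa_\ell\ge K_0$. Any protocol that attains excess risk at most $\alpha_0^2$ with probability at least $2/3$ on all these distributions uses $\Omega(\kappa_\ell d^2/(\eta\ell))$ users.*

In particular, $\Omega(d^3/\rho^2)$ users are needed under LDP when $\kappa\ge d$.

**Proof.** Let $\varepsilon\le10^{-4}$ be a constant to be chosen, and consider the family (1) with $\sigma^2=\max\{6/\kappa,\ell^2/(d\varepsilon^2)\}$. By Lemma 5, estimating the mean to error $\varepsilon$ takes at least $n_0\asymp d^2/(\eta\ell\sigma^2\varepsilon^2)$ users.

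Assume that $\|\Theta\|_{\rm op}\le2$. With $\lfloor n_0/2\rfloor$ users, the protocol of Appendix B.1 finds $\mu_0$ such that, with probability $0.99$, the vector $\nu=\mu-\mu_0$ has $\|\nu\|\le K\sigma\varepsilon$. Here $K\ge1$ is an absolute constant. Then $\lambda:=\|\nu\|_{\Sigma^{-1}}\le K\varepsilon$.

Each further user draws a uniform label $J$, forms $\tilde X=J(X-\mu_0)$, and follows the least squares protocol, rescaling by $\sqrt6$ as before. This preprocessing preserves both types of constraint. The risk minimizer is $\beta^*=\Sigma^{-1}\nu/(1+\lambda^2)$, and the excess risk is at least $\|\hat\beta-\beta^*\|_\Sigma^2$.

Output $\hat\mu=\mu_0+\sigma^2\hat\beta$. Then
$$
\hat\mu-\mu=\sigma^2(\hat\beta-\beta^*)-\Big(I-\frac{\sigma^2\Sigma^{-1}}{1+\lambda^2}\Big)\nu .
$$
The matrix in parentheses equals $\lambda^2/(1+\lambda^2)$ on $\operatorname{range}(A)^\perp$. It has norm at most $1$ on $\operatorname{range}(A)$, where $\Sigma\succeq I$. Since $\Sigma\succeq\sigma^2I$ everywhere,
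$$
\|\hat\mu-\mu\|_{\Sigma^{-1}}\le\alpha_0+\lambda^3+\|\nu\|\le\alpha_0+K^3\varepsilon^3+K\sigma\varepsilon .
$$
Choose $\varepsilon$ with $K^3\varepsilon^2\le1/3$, which also ensures $\lambda\le1$. Set $\alpha_0=\varepsilon/3$, and take $K_0$ large enough that $K\sigma\le1/3$. The error is then at most $\varepsilon$ with probability at least $1/2$. So the least squares protocol must use at least $n_0/2$ users. ∎

## References

[1] J. Acharya, C. L. Canonne, Z. Sun, H. Tyagi. Unified lower bounds for interactive high-dimensional estimation under information constraints. NeurIPS, 2023.

[2] Y. Abbasi-Yadkori, D. Pál, C. Szepesvári. Improved algorithms for linear stochastic bandits. NeurIPS, 2011.

[3] L. P. Barnes, Y. Han, A. Özgür. Lower bounds for learning distributions under communication constraints via Fisher information. JMLR, 2020.

[4] L. P. Barnes, W.-N. Chen, A. Özgür. Fisher information under local differential privacy. IEEE JSAIT, 2020.

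[5] G. Brown, M. Gaboardi, A. Smith, J. Ullman, L. Zakynthinou. Covariance-aware private mean estimation without private covariance estimation. NeurIPS, 2021.

[6] G. Brown, S. Hopkins, A. Smith. Fast, sample-efficient, affine-invariant private mean and covariance estimation for subgaussian distributions. COLT, 2023.

[7] M. Braverman, A. Garg, T. Ma, H. Nguyen, D. Woodruff. Communication lower bounds for statistical estimation problems via a distributed data processing inequality. STOC, 2016.

[8] T. T. Cai, H. Wei. Distributed adaptive Gaussian mean estimation with unknown variance: interactive protocol helps adaptation. Annals of Statistics, 2022.

[9] F. Chen, J. Li, A. Rakhlin, D. Simchi-Levi. Beyond covariance matrix: the statistical complexity of private linear regression. Preprint, 2025.

[10] K. Davidson, S. Szarek. Local operator theory, random matrices and Banach spaces. Handbook of the Geometry of Banach Spaces, 2001.

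[11] J. Duchi, R. Rogers. Lower bounds for locally private estimation via communication complexity. COLT, 2019.

[12] M. Joseph, J. Kulkarni, J. Mao, Z. S. Wu. Locally private Gaussian estimation. NeurIPS, 2019.

[13] G. Kamath, J. Li, V. Singhal, J. Ullman. Privately learning high-dimensional distributions. COLT, 2019.

[14] B. Klartag, O. Regev. Quantum one-way communication can be exponentially stronger than classical communication. STOC, 2011.

[15] R. Kuditipudi, J. Duchi, S. Haque. A pretty fast algorithm for adaptive private mean estimation. COLT, 2023.

[16] R. O'Donnell. *Analysis of Boolean Functions*, Chapter 11. Cambridge University Press, 2014.

[17] V. Sharan, A. Sidford, G. Valiant. Memory-sample tradeoffs for linear regression with small error. STOC, 2019.

[18] R. Vershynin. *High-Dimensional Probability*, Section 4.4. Cambridge University Press, 2018.

## Appendix A: Measure change bounds

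**Proof of Lemma 1.** Under LDP, $|f_y-F_y|\le(e^\rho-1)F_y\le2\rho F_y$. Hence $\operatorname{Var}f_y\le4\eta F_y^2$. This gives (b) directly and (c) by Cauchy–Schwarz, while (a) is trivial.

Under communication constraints, $0\le f_y\le1$. The messages with $F_y\le2^{-\ell}e^{-u}$ have total probability at most $e^{-u}$, which gives (a). For (b), hypercontractivity gives
$$
\sum_ju^j\|f_y^{=j}\|_2^2\le\|f_y\|_{1+u}^2\le F_y^{2/(1+u)}\le F_y^2e^{2uL_y}.
$$
For (c),
$$
\mathbb Ef_y|\varphi|\le\int_0^\infty\min\{F_y,\Pr[|\varphi|>u]\}\,du\lesssim F_yL_y^{q/2}.\qquad∎
$$

## Appendix B: Upper bounds

Both protocols use the following scalar procedure. Suppose that $N$ users hold samples from $\mathcal N(a,s^2)$, where $|a|\le1$ and $s^2\le1$. Each user adds independent $\mathcal N(0,1)$ noise. Half of them report whether the result is at most $0$, and half report whether it is at most $1$. Under LDP these bits are sent by randomized response and then debiased.

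The resulting estimates of the two probabilities are unbiased, with subgaussian norm $O((\eta N)^{-1/2})$. The Gaussian quantiles of these probabilities are $-a/\sqrt{1+s^2}$ and $(1-a)/\sqrt{1+s^2}$. So $(a,s^2)$ is a smooth function of the two probabilities on a neighborhood of the relevant compact set. Extend this function to $\mathbb R^2$ with bounded first and second derivatives, and apply it to the estimates. We obtain estimates of $a$ and $s^2$ whose errors have subgaussian norm $O((\eta N)^{-1/2})$ and, by Taylor's theorem, mean $O((\eta N)^{-1})$.

### B.1 Ignoring the covariance

Split the coordinates into $\lceil d/\ell\rceil$ blocks of size at most $\ell$, and divide the users equally among the blocks. Each user runs the scalar procedure on every coordinate of its block. For $n\ge4\lceil d/\ell\rceil$, this gives
$$
\mathbb E\|\hat\mu-\mu\|^2\lesssim\frac{d^2}{n\eta\ell}.
$$
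Since $\|\cdot\|_{\Sigma^{-1}}^2\le\kappa\|\cdot\|^2$, a total of $O(\kappa d^2/(\eta\ell\varepsilon^2))$ users suffices.

### B.2 Learning the covariance

We maintain a public invertible affine transform $X'$ of the sample, whose mean $a$ and covariance $S$ satisfy $\|a\|\le1$ and $S\preceq I$. Initially $X'=X$. The protocol runs for $\lceil\log_2\kappa\rceil$ stages. Let $\delta=1/(100\lceil\log_2\kappa\rceil)$.

In each stage, apply the scalar procedure to every $X_i'$ and every $(X_i'\pm X_j')/2$ with $i<j$. Use a fresh group of $N=\lceil C(d+\ln(1/\delta))/\eta\rceil$ users for each of these variables. The identity
$$S_{ij}=\operatorname{Var}\frac{X_i'+X_j'}2-\operatorname{Var}\frac{X_i'-X_j'}2$$
gives a symmetric estimate $\hat S$ whose entries on and above the diagonal are independent. We also obtain an estimate $\hat a$ with independent coordinates.

A matrix with at most $d$ rows and columns, symmetric or not, whose independent centered entries have subgaussian norm at most $K$, has operator norm $O(K\sqrt{d+\ln(1/\delta)})$ with probability $1-\delta$ [18]. The bias adds $O(d/(\eta N))$. For large $C$, it follows that with probability at least $1-2\delta$,
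$$\|\hat S-S\|_{\rm op}\le\tfrac1{10},\qquad\|\hat a-a\|\le\tfrac1{10}.$$

Now replace $X'$ by $P(X'-\hat a)$, where $P=(\hat S+I/5)^{-1/2}$. Since
$$S+\tfrac1{10}I\preceq P^{-2}\preceq S+\tfrac3{10}I,$$
the new covariance is at most $I$, and the new mean has norm at most $\sqrt{10}/10$. If $\lambda$ was the smallest eigenvalue of $S$, the new smallest eigenvalue is at least $\lambda/(\lambda+0.3)\ge\min\{2\lambda,2/5\}$.

After all the stages, $S\succeq I/5$ with probability at least $0.98$. The Mahalanobis loss is affine invariant, so we finish by running B.1 with $\kappa=5$. The total number of users is
$$
O\Big(\frac{d^2(d+\log\log\kappa)\log\kappa}{\eta}+\frac{d^2}{\eta\ell\varepsilon^2}\Big).
$$
This completes the proof of Theorem 2. ∎
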